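\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{lemm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[teo]{Notation}
\newtheorem{deff}[teo]{Definition}
\newtheorem{rema}[teo]{Remark}
\newtheorem{exam}[teo]{Example}

\DeclareMathOperator{\dom}{\mathsf{domain}}
\DeclareMathOperator{\tp}{\mathsf{top}}
\DeclareMathOperator{\suc}{\mathsf{succ}}
\DeclareMathOperator{\res}{\mathsf{res}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Can}{{}^{\omega}2}

\title{A G\^ateaux differentiability space whose square\\
is not a G\^ateaux differentiability space\footnote{2020 Mathematics Subject
Classification: Primary 46B26; Secondary 46G05, 54C60. Keywords: G\^ateaux
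differentiability space, almost weak Asplund space, convex function, minimal usco,
tree, product of Banach spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show in ZFC that the product of two G\^ateaux differentiability spaces need not be
a G\^ateaux differentiability space, even when the factors are equal. More precisely,
for every $n\geq1$ there is a Banach space $X$ such that $X^{n}$ is a G\^ateaux
differentiability space and $X^{n+1}$ is not.
\end{abstract}

\section{Introduction}

G\^ateaux differentiability spaces are the Banach spaces on which all continuous convex
functions are densely G\^ateaux differentiable (Definition~\ref{def.gds}). Whether
products preserve this property has been in question since Larman and Phelps
introduced it~\cite{LP,Ph78}. We answer the question in the negative:
Theorem~\ref{teo} gives, for each $n\geq 1$, a Banach space $X$ such that $X^k$ is a
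G\^ateaux differentiability space exactly when $k\leq n$.

The class contains all weak Asplund spaces, and so all separable and all weakly
compactly generated spaces; see~\cite{Fab}. Moors and Somasundaram~\cite{MS} proved
that it is strictly larger than the class of weak Asplund spaces. If $X$ is a
G\^ateaux differentiability space, then so is $X\times\R$, by a theorem of Fabian
(see~\cite[Section~6]{Ph}), and so is $X\times Z$ for every separable Banach space $Z$,
by a theorem of Cheng and Fabian~\cite{CF}. For products of locally convex spaces
see~\cite{KL}. To the best of our knowledge, the case of two arbitrary G\^ateaux
differentiability Banach spaces has remained open.

Our method comes from Patrakeev's space with a Lusin $\pi$-base whose square has no
Lusin $\pi$-base~\cite{Pat}. He replaces the objects to be defeated by continuum many
strategies, finds for each strategy continuum many plays with distinct results,
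selects one play per strategy by recursion, and adapts the space to that play at its
results. In~\cite{Pat} the structure placed at a result is a filter on $\omega$, and
the recursion destroys a property of the square. Here it is a direction in $\R^{n+1}$,
and the recursion secures a property of the $n$-th power. The exponent is determined
by the fact that a direction in $\R^{n+1}$ can be orthogonal to any $n$ given vectors,
but not to a basis.

The closest earlier work on Banach spaces is~\cite{MS} (see also~\cite{Mo}), where
points of differentiability are also obtained from minimal uscos with values in a space
of measures, together with a recursion against countable families of continuous real
functions. Trees of well-ordered subsets of the line go back to Kurepa; for such trees
and for compact spaces of initial chains see Todor\v{c}evi\'c~\cite{Tod}. Argyros and
Mercourakis~\cite{AM} used trees without uncountable branches to obtain Banach spaces
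that are not weak Asplund.

\section{Notation and terminology}

Our general references are~\cite{Fab} and~\cite{Ph}. All Banach spaces are real, their
finite products carry the maximum norm, and finite sets count as countable.

\begin{nota}\mbox{}
\begin{itemize}
\item $\omega:=\{0,1,2,\ldots\}$, and $\cc$ is the cardinality of $\R$;
\item ${}^{k}2$ is the set of $0$--$1$ sequences of length $k$, and $\Can$ is the
  Cantor space;
\item $b{\upharpoonright}A$ is the restriction of a function $b$ to $A\cap\dom(b)$;
\item $a\cdot a'$ and $|a|$ are the Euclidean inner product and norm;
\item $B_X$ is the closed unit ball of a Banach space $X$;
\item if $g$ is a convex function on an open convex set $O\subseteq X$ and $x\in O$,
  then
  \[
  \partial g(x):=\{x^*\in X^*: x^*(y-x)\leq g(y)-g(x)\text{ for all }y\in O\};
  \]
\item if $\Phi$ is a set-valued map, then $\Phi[U]:=\bigcup_{p\in U}\Phi(p)$.
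\end{itemize}
\end{nota}

Recall that $g$ is \emph{G\^ateaux differentiable} at $x$ iff there is $x^*\in X^*$ with
$(g(x+\delta h)-g(x))/\delta\to x^*(h)$ as $\delta\to0$, for every $h\in X$.

\begin{deff}\label{def.gds}
For a continuous convex function $g$ on a nonempty open convex subset $O$ of a Banach
space $X$, let $\mathsf{diff}(g)$ be the set of points at which $g$ is G\^ateaux
differentiable.
\begin{itemize}
\item $X$ is a \textbf{G\^ateaux differentiability space} iff $\mathsf{diff}(g)$ is
  dense in $O$ for all such $g$.
\item $X$ is \textbf{almost weak Asplund} iff $\mathsf{diff}(g)$ is nonmeager in every
  nonempty open subset of $O$ for all such $g$.
\item $X$ is \textbf{weak Asplund} iff $\mathsf{diff}(g)$ is comeager in $O$ for all
  such $g$.
\end{itemize}
\end{deff}

Each of these properties implies the one before it. The next two remarks collect the
standard facts that we need; see~\cite[Sections~1 and~2]{Ph} for the first and
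\cite[Chapter~3]{Fab} for the second.

\begin{rema}\label{rem.convex}
Let $g$ be a continuous convex function on an open convex set $O\subseteq X$, and let
$x\in O$.
\begin{itemize}
\item[(1)] The map $\partial g$ has nonempty values and is bounded on a neighbourhood
  of $x$.
\item[(2)] If $\partial g(x)$ has more than one element, then
  $x\notin\mathsf{diff}(g)$.
\item[(3)] If some selection of $\partial g$ on a neighbourhood of $x$ is
  norm-to-weak$^*$ continuous at $x$, then $x\in\mathsf{diff}(g)$.\qed
\end{itemize}
\end{rema}

An \emph{usco} from a topological space $M$ to a Hausdorff space $Y$ is a map $\Phi$
whose values are nonempty compact subsets of $Y$ and for which
$\{p\in M:\Phi(p)\subseteq W\}$ is open whenever $W\subseteq Y$ is open. It is
\emph{minimal} iff its graph does not properly contain the graph of another usco from
$M$ to $Y$.

\begin{rema}\label{rem.usco}
Let $Y$ be a compact Hausdorff space.
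\begin{itemize}
\item[(1)] If a set-valued map $\Psi$ from $M$ to $Y$ has nonempty values and closed
  graph, then there is a minimal usco $\Phi$ with $\Phi(p)\subseteq\Psi(p)$ for all
  $p\in M$.
\item[(2)] If $\Phi$ is a minimal usco, $U\subseteq M$ and $W\subseteq Y$ are open, and
  $\Phi[U]\cap W\neq\varnothing$, then $\Phi[U']\subseteq W$ for some nonempty open
  $U'\subseteq U$.\qed
\end{itemize}
\end{rema}

\section{Construction of a space $X_v$}

Fix an integer $n\geq1$. This section associates a Banach space $X_v$ with every family
$v$ of unit vectors of $\R^{n+1}$ indexed by a certain tree $T$. Whatever $v$ is,
$X_v^{n+1}$ fails to be a G\^ateaux differentiability space (Example~\ref{example}).
The choice of $v$ is made in Section~\ref{sect.main}.

\begin{nota}\mbox{}
\begin{itemize}
\item $P:=$ the set of all real-valued functions $b$ such that $\dom(b)$ is a subset of
  $[0,\infty)$, possibly empty, that is well-ordered by the usual order;
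\item $b\sqsubseteq b'$ means that $b$ is the restriction of $b'$ to an initial segment
  of $\dom(b')$;
\item $b_{\leq u}:=b{\upharpoonright}(-\infty,u]$ and
  $b_{<u}:=b{\upharpoonright}(-\infty,u)$ for $u\in\R$;
\item $T:=\{t\in P:\dom(t)\text{ has a largest element}\}$, and
  $\tp(t):=\max\dom(t)$;
\item $\suc(t):=\{\,t\cup\{\langle r,\alpha\rangle\}: r>\tp(t),\ \alpha\in\R\,\}$ for
  $t\in T$;
\item $T_c:=\{t\in T:\tp(t)=c\}$ for $c\in\R$;
\item $D_q:=\{t\in T:\dom(t)\cap(q,\infty)=\{\tp(t)\}\}$ for $q\in\Q$;
\item $V_t:=\{b\in P:t\sqsubseteq b\}$ for $t\in T$, and $e_t$ is the characteristic
  function of $V_t$.
\end{itemize}
We give $P$ the topology generated by the sets $V_t$ and their complements. An
\emph{antichain} is a set of pairwise $\sqsubseteq$-incomparable elements of $T$.
\end{nota}

\begin{rema}\label{rem.tree}\mbox{}
\begin{itemize}
\item[(1)] $P$ is a compact Hausdorff space of cardinality $\cc$.
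\item[(2)] If $s,t\in T$ are incomparable, then $V_s\cap V_t=\varnothing$. The set
  $\{1\}\cup\{e_t:t\in T\}$ has dense linear span in $C(P)$.
\item[(3)] All $T_c$ and all $D_q$ are antichains, and
  $\suc(t)\subseteq\bigcup_{q\in\Q}D_q$ for each $t\in T$.
\item[(4)] If $x\in C(P)$, $b\in P$, $r\geq0$, and $\dom(b)\subseteq[0,r)$, then
  $x(b\cup\{\langle r,\alpha\rangle\})=x(b)$ for all but countably many $\alpha\in\R$.
\end{itemize}
\end{rema}

\begin{proof}
(1) Well-ordered subsets of $\R$ are countable, so $|P|=\cc$. The map
$b\mapsto\{t\in T:t\sqsubseteq b\}$ is a homeomorphism of $P$ onto the set of downward
closed chains in $T$; its inverse sends a chain to its union. These chains form a
closed subset of $\{0,1\}^T$.

(2) Two initial segments of one function are comparable. This gives the first assertion
and shows that $e_se_t\in\{0,e_s,e_t\}$ for all $s,t\in T$. Now apply the
Stone--Weierstrass theorem.

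(3) If $s\sqsubseteq s'$ are distinct elements of $T$, then $\tp(s)<\tp(s')$ and both
numbers lie in $\dom(s')$. So $s$ and $s'$ cannot belong to the same $T_c$ or to the
same $D_q$. If $s\in\suc(t)$, then $s\in D_q$ for each rational
$q\in(\tp(t),\tp(s))$.

(4) For $x=1$ and for $x=e_s$ there is at most one exceptional $\alpha$. The assertion
passes to linear combinations and to limits of sequences, so it follows from (2).
\end{proof}

The following lemma is proved in Section~\ref{sect.proofs}.

\begin{lemm}\label{lem.f}
There is a Lipschitz convex function $f\colon C(P)\to\R$ such that, for each
$x\in C(P)$, there are $t\in T$ and $\Lambda,\Lambda'\in\partial f(x)$ with
$\Lambda(e_t)\neq\Lambda'(e_t)$.
\end{lemm}

\begin{nota}
$E:=C(P,\R^{n+1})$, with the norm $\|x\|:=\max_{b\in P}|x(b)|$. By the Riesz theorem we
identify $E^*$ with the space of $\R^{n+1}$-valued Radon measures on $P$. Then
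$\|\mu\|=|\mu|(P)$, where $|\mu|$ is the variation of $\mu$ with respect to the
Euclidean norm.
\end{nota}

\begin{rema}\label{rem.measure}
Let $\mu\in E^*$ and $t\in T$.
\begin{itemize}
\item[(1)] $\mu(V_t)=\mu(\{t\})+\sum_{s\in\suc(t)}\mu(V_s)$.
\item[(2)] For each $\varepsilon>0$, the set
  $\{\tp(s):s\in T,\ |\mu|(V_s)>\varepsilon\}$ is well-ordered.
\item[(3)] $|\mu(\{t\})|-\varphi(t)\cdot\mu(\{t\})\leq\|\mu\|-\mu(\varphi)$ for all
  $\varphi\in B_E$.
\item[(4)] In the weak$^*$ topology, $\nu\mapsto\nu(V_t)$ is continuous and
  $\nu\mapsto|\nu|(V_t)$ is lower semicontinuous.
\end{itemize}
\end{rema}

\begin{proof}
(1) The set $V_t\setminus\{t\}$ is the disjoint union of the open sets $V_s$,
$s\in\suc(t)$, and $\mu$ is Radon.

(2) Suppose that $\tp(s_0)>\tp(s_1)>\cdots$ and $|\mu|(V_{s_j})>\varepsilon$ for all
$j$. Since $|\mu|$ is finite, some $b\in P$ lies in infinitely many $V_{s_j}$. Then
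$\dom(b)$ contains an infinite decreasing sequence, which is impossible.

(3) We have $\mu(\varphi)\leq\varphi(t)\cdot\mu(\{t\})+|\mu|(P\setminus\{t\})$.

(4) The set $V_t$ is clopen, and $|\nu|(V_t)=\sup\{\nu(e_t\varphi):\varphi\in B_E\}$.
\end{proof}

\begin{exam}\label{example}
Let $v=\langle v_t\rangle_{t\in T}$ be a family of unit vectors in $\R^{n+1}$. Put
\begin{itemize}
\item $X_v:=$ the closed linear span of $\{e_tv_t:t\in T\}$ in $E$.
\end{itemize}
This space has density at most $\cc$, and
\begin{itemize}
\item[(X1)] some Lipschitz convex function on $X_v^{n+1}$ is nowhere G\^ateaux
  differentiable.
\end{itemize}
Indeed, write $a[j]$ for the $j$-th coordinate of $a\in\R^{n+1}$, $0\leq j\leq n$, and
define a bounded linear operator $S\colon X_v^{n+1}\to C(P)$ by
\[
S(x_0,\ldots,x_n)(b):=\sum_{j=0}^{n}x_j(b)[j].
\]
If $x_j=v_t[j]\,e_tv_t$ for all $j$, then $S(x_0,\ldots,x_n)=|v_t|^2e_t=e_t$. So the
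range of $S$ contains every $e_t$. Given $x\in X_v^{n+1}$, apply Lemma~\ref{lem.f} to
$Sx$. The functionals $\Lambda\circ S$ and $\Lambda'\circ S$ are then distinct elements
of $\partial(f\circ S)(x)$. By (2) of Remark~\ref{rem.convex}, the function $f\circ S$
witnesses (X1).\qed
\end{exam}

We record one more property, which plays no part in the proof of the theorem:
\begin{itemize}
\item[(X2)] $X_v$ is weakly Lindel\"of determined; that is, its dual ball with the
  weak$^*$ topology is a Corson compact space.
\end{itemize}
To see this, let $\mu\in E^*$ and $\varepsilon>0$. The set
$\{t:|\mu|(V_t)>\varepsilon\}$ meets only countably many $T_c$ by (2) of
Remark~\ref{rem.measure}, and it meets each antichain in a finite set. By the
Hahn--Banach theorem, every functional on $X_v$ therefore vanishes at all but countably
many of the generators $e_tv_t$.

\section{Construction of a space $X_v$ whose $n$-th power\\
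is a G\^ateaux differentiability space}\label{sect.main}

We now choose $v$ so that $X_v^n$ is almost weak Asplund. This is done in
Lemma~\ref{lem.main}, from which Theorem~\ref{teo} follows at once. The three auxiliary
Lemmas~\ref{lem.generic}, \ref{lem.plays}, and~\ref{lem.strategy} are only stated here;
their proofs are in Section~\ref{sect.proofs}.

We cannot list the convex functions on $X_v^n$ in advance, since their domain depends
on $v$. So we first replace them by objects that do not depend on $v$.

\begin{nota}\mbox{}
\begin{itemize}
\item $Y:=(B_{E^*})^n$ with the product of the weak$^*$ topologies. Its points are
  written $\mu=\langle\mu^i\rangle_{i<n}$.
\item A \textbf{candidate} on a nonempty completely metrizable space $M$ is a minimal
  usco from $M$ to the compact space $Y$.
\end{itemize}
\end{nota}

There are too many candidates for a recursion of length $\cc$. As in~\cite{Pat}, we
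keep only a countable amount of information about each of them.

\begin{nota}\label{not.strategy}
A \textbf{strategy} is a triple
$\sigma=\big\langle C,\langle r_m\rangle_{m\in\omega},
\langle\varphi^i_k\rangle_{i<n,\,k\in\omega}\big\rangle$ such that
\begin{itemize}
\item $C$ is a countable subset of $\R$;
\item each $r_m\colon\Can\to\R$ is continuous;
\item each $\varphi^i_k\colon\Can\to B_E$ is norm continuous;
\item the sets $\res_\sigma(z):=\{r_m(z):m\in\omega\}\setminus C$ satisfy
  $\res_\sigma(z)\cap\res_\sigma(z')=\varnothing$ whenever $z\neq z'$.
\end{itemize}
We call the points $z\in\Can$ \textbf{plays}, and the elements of $\res_\sigma(z)$ the
\textbf{results} of $z$. For $t\in T$ we put
\[
L_\sigma(z,t):=\Big\{\lim_{k\to\infty}\varphi^i_k(z)(t)\;:\;
i<n\text{ and the limit exists}\Big\}\subseteq\R^{n+1}.
\]
Note that $L_\sigma(z,t)$ has at most $n$ elements.
\end{nota}

Two lemmas are needed to pass from a candidate to a strategy. The first is a form of
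the usual fragmentation argument for minimal uscos, see~\cite{Fab}.

\begin{lemm}\label{lem.generic}
Let $\Phi$ be a candidate on $M$, let $\langle h_j\rangle_{j\in J}$ be a nonempty
uniformly bounded family of lower semicontinuous real functions on $Y$, and let
$\rho:=\sup_{j\in J}h_j$. Then there are a dense $G_\delta$ set $G\subseteq M$, a
continuous function $r\colon G\to\R$, and locally constant maps $j_k\colon G\to J$,
$k\in\omega$, such that
\[
\rho(\mu)=r(p)\quad\text{and}\quad h_{j_k(p)}(\mu)>r(p)-2^{-k}
\]
for all $p\in G$, $\mu\in\Phi(p)$, and $k\in\omega$.
\end{lemm}

The second provides continuum many plays with disjoint sets of results. It corresponds
to the lemma on games with distinct results in~\cite[Section~4]{Pat}, and it is proved
by a fusion argument of the kind used by Mycielski~\cite{Myc}; compare also~\cite{MS}.

\begin{lemm}\label{lem.plays}
Let $N$ be a nonempty completely metrizable space, let $\hat r_m\colon N\to\R$,
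$m\in\omega$, be continuous, and let $N_c$, $c\in\R$, be dense $G_\delta$ subsets of
$N$. Then there are a countable set $C\subseteq\R$ and a continuous map $z\mapsto p_z$
from $\Can$ to $N$ such that
\begin{itemize}
\item[\textup{(1)}] $p_z\in N_c$ for all $z\in\Can$ and $c\in C$;
\item[\textup{(2)}] if $z\neq z'$ and $\hat r_m(p_z)=\hat r_{m'}(p_{z'})$, then this
  number belongs to $C$.
\end{itemize}
\end{lemm}

\begin{lemm}\label{lem.strategy}
Let $\Phi$ be a candidate on $M$ and let $G$ be a dense $G_\delta$ subset of $M$. Then
there are a strategy $\sigma=\langle C,\langle r_m\rangle,\langle\varphi^i_k\rangle\rangle$
and points $p_z\in G$, $z\in\Can$, such that the following holds for all $z\in\Can$,
$\mu,\nu\in\Phi(p_z)$, $i<n$, and $t\in T$:
\begin{itemize}
\item[\textup{(S1)}] if $t\in\bigcup_{q\in\Q}D_q$ or $\tp(t)\in C$, then
  $\mu^i(V_t)=\nu^i(V_t)$;
\item[\textup{(S2)}] if $\mu^i(\{t\})\neq0$, then $\tp(t)\in C\cup\res_\sigma(z)$;
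\item[\textup{(S3)}] if $\mu^i(\{t\})\neq0$, then
  $\mu^i(\{t\})/|\mu^i(\{t\})|\in L_\sigma(z,t)$.
\end{itemize}
\end{lemm}

\begin{lemm}\label{lem.main}
There is a family $v=\langle v_t\rangle_{t\in T}$ of unit vectors in $\R^{n+1}$ for
which $X_v^n$ is almost weak Asplund.
\end{lemm}

\begin{proof}
By (1) and (2) of Remark~\ref{rem.tree}, the space $E$ has density at most $\cc$, so
$|E|=\cc$. A continuous map on $\Can$ is determined by its values on a countable dense
set. Hence there are at most $\cc^{\aleph_0}=\cc$ strategies, and we can list all of
them as $\langle\sigma_\xi\rangle_{\xi<\cc}$.

By recursion on $\xi<\cc$ we choose plays $z_\xi\in\Can$ such that
\begin{itemize}
\item[(A1)] $\res_{\sigma_\xi}(z_\xi)\cap\res_{\sigma_\eta}(z_\eta)=\varnothing$ for
  all $\eta<\xi$.
\end{itemize}
This is possible. At stage $\xi$ the set
$\bigcup_{\eta<\xi}\res_{\sigma_\eta}(z_\eta)$ has cardinality at most
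$|\xi|\cdot\aleph_0<\cc$, and each of its elements lies in $\res_{\sigma_\xi}(z)$ for at
most one $z$. So fewer than $\cc$ plays are excluded.

Let $t\in T$. By (A1) there is at most one $\xi$ with
$\tp(t)\in\res_{\sigma_\xi}(z_\xi)$, and for this $\xi$ the set
$L_{\sigma_\xi}(z_\xi,t)$ consists of at most $n$ vectors of $\R^{n+1}$. We can
therefore choose the unit vectors $v_t$ so that
\begin{itemize}
\item[(A2)] $v_t$ is orthogonal to $L_{\sigma_\xi}(z_\xi,t)$ whenever
  $\tp(t)\in\res_{\sigma_\xi}(z_\xi)$.
\end{itemize}
If there is no such $\xi$, then $v_t$ is an arbitrary unit vector.

We check that $X_v^n$ is almost weak Asplund. Let $g$ be a continuous convex function on
a nonempty open convex set $O\subseteq X_v^n$. By (1) of Remark~\ref{rem.convex}, every
nonempty open subset of $O$ contains an open ball $M$ on which $\partial g$ is bounded.
Fix such a ball and a dense $G_\delta$ set $G\subseteq M$. It is enough to show that
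$G\cap\mathsf{diff}(g)\neq\varnothing$. After multiplying $g$ by a positive constant, we
may assume that all elements of $\partial g[M]$ have norm at most $1$.

Define a weak$^*$ continuous map $\pi\colon Y\to(X_v^n)^*$ and a set-valued map $\Psi$
from $M$ to $Y$ by
\[
\pi(\mu)(x_0,\ldots,x_{n-1}):=\sum_{i<n}\mu^i(x_i),\qquad
\Psi(p):=\{\mu\in Y:\pi(\mu)\in\partial g(p)\}.
\]
The values of $\Psi$ are nonempty by the Hahn--Banach theorem. Its graph is closed,
because for each $y\in O$ the function
$\langle p,\mu\rangle\mapsto g(y)-g(p)-\pi(\mu)(y-p)$ is continuous on $M\times Y$. By
(1) of Remark~\ref{rem.usco}, there is a candidate $\Phi$ on $M$ with
$\Phi(p)\subseteq\Psi(p)$ for all $p\in M$.

Apply Lemma~\ref{lem.strategy} to $\Phi$ and $G$. The strategy
$\sigma=\langle C,\langle r_m\rangle,\langle\varphi^i_k\rangle\rangle$ that it gives
equals $\sigma_\xi$ for some $\xi<\cc$. Put $p:=p_{z_\xi}\in G$. We claim that
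\begin{itemize}
\item[(A3)] $v_t\cdot\mu^i(V_t)=v_t\cdot\nu^i(V_t)$ for all $\mu,\nu\in\Phi(p)$, $i<n$,
  and $t\in T$.
\end{itemize}
If $\tp(t)\in C$, this follows from (S1). Suppose that $\tp(t)\notin C$. If
$\mu^i(\{t\})\neq0$, then $\tp(t)\in\res_{\sigma_\xi}(z_\xi)$ by (S2), and so
$\mu^i(\{t\})$ is orthogonal to $v_t$ by (S3) and (A2). Thus
$v_t\cdot\mu^i(\{t\})=0$ in any case, and likewise $v_t\cdot\nu^i(\{t\})=0$. Moreover,
$\mu^i(V_s)=\nu^i(V_s)$ for all $s\in\suc(t)$, by (S1) and (3) of
Remark~\ref{rem.tree}. Now (1) of Remark~\ref{rem.measure} gives
\[
v_t\cdot\mu^i(V_t)=\sum_{s\in\suc(t)}v_t\cdot\mu^i(V_s)
=\sum_{s\in\suc(t)}v_t\cdot\nu^i(V_s)=v_t\cdot\nu^i(V_t),
\]
which proves (A3).

Since $\mu^i(e_tv_t)=v_t\cdot\mu^i(V_t)$ and the vectors $e_tv_t$ generate $X_v$,
property (A3) says that $\pi$ takes a single value $x^*$ on $\Phi(p)$. Pick
$\mu_y\in\Phi(y)$ for each $y\in M$. Then $y\mapsto\pi(\mu_y)$ is a selection of
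$\partial g$ on $M$. If $W$ is a weak$^*$ open set containing $x^*$, then $\pi^{-1}[W]$
is an open set containing $\Phi(p)$, so it contains $\Phi(y)$ for all $y$ near $p$. The
selection is therefore norm-to-weak$^*$ continuous at $p$, and $p\in\mathsf{diff}(g)$ by
(3) of Remark~\ref{rem.convex}.
\end{proof}

If a product of two Banach spaces is a G\^ateaux differentiability space, then so is
each factor, as one sees by composing convex functions with the projection. Hence
Lemma~\ref{lem.main} and (X1) of Example~\ref{example} together give our result.

\begin{teo}\label{teo}
For every integer $n\geq1$ there is a Banach space $X$ such that $X^n$ is almost weak
Asplund, while some Lipschitz convex function on $X^{n+1}$ is nowhere G\^ateaux
differentiable. Thus $X^k$ is a G\^ateaux differentiability space if and only if
$k\leq n$. In particular, there is a G\^ateaux differentiability space whose square is
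not a G\^ateaux differentiability space.\qed
\end{teo}

\section{Proofs of Lemmas}\label{sect.proofs}

\begin{proof}[\textbf{\textup{Proof of Lemma~\ref{lem.f}}}]
We need a Lipschitz convex function on $C(P)$ that has, at each point, two subgradients
which differ at some $e_t$.

Let $\kappa(\tau):=1/(2\sqrt\tau)$ for $0<\tau<1$ and $\kappa(\tau):=0$ for all other
$\tau\in\R$. Let $w(\tau):=\int_{-\infty}^{\tau}\kappa$. Then $w$ is continuous, and
$w(\tau)=\min\{1,\sqrt\tau\}$ for $\tau\geq0$. Put
\[
Q:=\{\langle b,r\rangle\in P\times[0,\infty):\dom(b)\subseteq[0,r]\}.
\]
This set is closed in $P\times[0,\infty)$, its complement being
$\bigcup_{t\in T}V_t\times[0,\tp(t))$. For $\langle b,r\rangle\in Q$ and $x\in C(P)$,
let
\[
\Lambda_{b,r}(x):=x(b)+\int_{\R}x(b_{\leq u})\,\kappa(r-u)\,du .
\]
The number $e_t(b_{\leq u})$ equals $e_t(b)$ for $u\geq\tp(t)$ and equals $0$ for
$u<\tp(t)$. So, by (2) of Remark~\ref{rem.tree}, the function $u\mapsto x(b_{\leq u})$
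is a uniform limit of step functions, and the integral exists. The functional
$\Lambda_{b,r}$ is linear, and
\begin{itemize}
\item[(B1)] $\|\Lambda_{b,r}\|\leq2$,\quad $\Lambda_{b,r}(1)=2$,\quad and\quad
  $\Lambda_{b,r}(e_t)=e_t(b)\big(1+w(r-\tp(t))\big)$ for all $t\in T$.
\end{itemize}
It follows from (B1) and (2) of Remark~\ref{rem.tree} that
$\langle b,r\rangle\mapsto\Lambda_{b,r}(x)$ is continuous on $Q$ for each $x\in C(P)$.
Define
\[
f(x):=\sup\{\Lambda_{b,r}(x)-r:\langle b,r\rangle\in Q\}.
\]
This function is finite, convex, and $2$-Lipschitz. The pair
$\langle\varnothing,0\rangle$ gives a value at least $-2\|x\|$, and pairs with
$r>4\|x\|$ give smaller values. By compactness the supremum is attained; we call the
pairs that attain it \emph{optimal} for $x$. If $\langle b,r\rangle$ is optimal for $x$,
then $f(y)\geq\Lambda_{b,r}(y)-r=f(x)+\Lambda_{b,r}(y-x)$ for all $y$, that is,
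$\Lambda_{b,r}\in\partial f(x)$.

Next, let $t\in T$, $r=\tp(t)$, and $b=t_{<r}$. We show that, for all $y\in C(P)$,
\begin{itemize}
\item[(B2)] $\Lambda_{t,r}(y)-\Lambda_{b,r}(y)=y(t)-y(b)$\quad and
\item[(B3)] $\displaystyle\lim_{\delta\downarrow0}
  \frac{\Lambda_{t,r+\delta}(y)-\Lambda_{t,r}(y)}{\sqrt\delta}=y(t)-y(b)$.
\end{itemize}
Equality (B2) holds because $t_{\leq u}=b_{\leq u}$ for $u<r$ and $\kappa(r-u)=0$ for
$u\geq r$.

To prove (B3), let $0<\delta<1$. The function
$\tau\mapsto\kappa(\tau+\delta)-\kappa(\tau)$ has integral $0$ over $\R$. It is
nonpositive on $(0,\infty)$, and it is nonnegative on $(-\infty,0]$, where its integral
is $\sqrt\delta$. So its $L_1$-norm is $2\sqrt\delta$, and the functionals
$\Delta_\delta:=(\Lambda_{t,r+\delta}-\Lambda_{t,r})/\sqrt\delta$ have norm at most $2$.
By (2) of Remark~\ref{rem.tree}, it is now enough to check (B3) for $y=1$ and for
$y=e_s$, $s\in T$. We use (B1).
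\begin{itemize}
\item If $y=1$, or $y=e_s$ with $s\not\sqsubseteq t$, then
  $\Delta_\delta(y)=0=y(t)-y(b)$.
\item If $y=e_t$, then $\Delta_\delta(y)=w(\delta)/\sqrt\delta=1=y(t)-y(b)$.
\item If $y=e_s$ with $s\sqsubseteq t$ and $s\neq t$, then $y(t)=y(b)=1$ and
  $\tau:=r-\tp(s)>0$. So
  $0\leq\Delta_\delta(y)=(w(\tau+\delta)-w(\tau))/\sqrt\delta
  \leq\kappa(\tau)\sqrt\delta\to0$.
\end{itemize}
This proves (B3).

Now fix $x\in C(P)$. We claim that
\begin{itemize}
\item[(B4)] some pair $\langle b,r\rangle$ with $\dom(b)\subseteq[0,r)$ is optimal for
  $x$.
\end{itemize}
Take any optimal pair $\langle t,r\rangle$. If $r\notin\dom(t)$, we are done. Otherwise
$t\in T$ and $\tp(t)=r$; put $b:=t_{<r}$. For $\delta>0$ we have
$\langle t,r+\delta\rangle\in Q$, so
$\Lambda_{t,r+\delta}(x)-\Lambda_{t,r}(x)\leq\delta$ by optimality. Then
$x(t)\leq x(b)$ by (B3), and hence $\langle b,r\rangle$ is optimal by (B2). This proves
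(B4).

Let $\langle b,r\rangle$ be as in (B4). By (4) of Remark~\ref{rem.tree}, there is
$\alpha\in\R$ such that $t:=b\cup\{\langle r,\alpha\rangle\}$ satisfies $x(t)=x(b)$. By
(B2) the pair $\langle t,r\rangle$ is also optimal for $x$. So $\Lambda_{t,r}$ and
$\Lambda_{b,r}$ both belong to $\partial f(x)$, and
$\Lambda_{t,r}(e_t)-\Lambda_{b,r}(e_t)=1$, again by (B2).
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Lemma~\ref{lem.generic}}}]
We need a dense $G_\delta$ set of points $p$ for which $\rho=\sup_jh_j$ is constant on
$\Phi(p)$ and is approximated there by functions $h_j$ chosen in a locally constant way.

Fix $k\in\omega$. Call a nonempty open set $U\subseteq M$ \emph{$k$-small} iff there is
$j\in J$ such that
\begin{itemize}
\item[(C)] $h_j(\mu)>\sup_{\Phi[U]}\rho-2^{-k}$\quad for all $\mu\in\Phi[U]$.
\end{itemize}
Every nonempty open $U_0\subseteq M$ contains a $k$-small set. Indeed, for some $j$ the
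open set $W:=\{\mu\in Y:h_j(\mu)>\sup_{\Phi[U_0]}\rho-2^{-k}\}$ meets $\Phi[U_0]$. By
(2) of Remark~\ref{rem.usco} there is a nonempty open $U\subseteq U_0$ with
$\Phi[U]\subseteq W$, and this $U$ satisfies (C).

Let $\mathcal U_k$ be a maximal disjoint family of $k$-small sets; its union is open and
dense in $M$. For each $U\in\mathcal U_k$ fix an index $j(U,k)$ that witnesses (C). The
set $G:=\bigcap_{k\in\omega}\bigcup\mathcal U_k$ is a dense $G_\delta$ by the Baire
theorem. For $p\in G$ put $j_k(p):=j(U,k)$, where $p\in U\in\mathcal U_k$. The maps
$j_k$ are locally constant.

Since $\rho\geq h_j$, condition (C) shows that the oscillation of $\rho$ on $\Phi[U]$ is
at most $2^{-k}$ for each $U\in\mathcal U_k$. Hence, for $p\in G$, the function $\rho$
takes a single value $r(p)$ on $\Phi(p)$, and $r$ is continuous on $G$. The inequality
$h_{j_k(p)}(\mu)>r(p)-2^{-k}$ for $\mu\in\Phi(p)$ follows from (C).
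\end{proof}

\begin{proof}[\textbf{\textup{Proof of Lemma~\ref{lem.plays}}}]
We need a countable set $C$ and points $p_z\in\bigcap_{c\in C}N_c$, depending
continuously on $z$, such that the sets $\{\hat r_m(p_z):m\in\omega\}$ for different $z$
meet only inside $C$.

Fix a complete metric on $N$. Write each $N_c$ as the intersection of a decreasing
sequence $\langle N_{c,k}\rangle_{k\in\omega}$ of dense open sets. By recursion on $k$
we build finite sets $C_0\subseteq C_1\subseteq\cdots\subseteq\R$ and nonempty open sets
$U_a\subseteq N$, $a\in{}^k2$, not necessarily disjoint, such that
\begin{itemize}
\item[(D1)] $U_a$ has diameter at most $2^{-k}$, and
  $\overline{U_a}\subseteq U_{a\upharpoonright(k-1)}$ if $k>0$;
\item[(D2)] $\hat r_m[U_a]\cap\hat r_{m'}[U_{a'}]\subseteq C_k$\quad for all distinct
  $a,a'\in{}^k2$ and all $m,m'\leq k$;
\item[(D3)] $U_a\subseteq N_{c,k}$\quad for all $c\in C_k$.
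\end{itemize}
At stage $k$, start with any sets $U_a$ that satisfy (D1), and with $C_k:=C_{k-1}$,
where $C_{-1}:=\varnothing$. Go through the finitely many quadruples
$\langle a,a',m,m'\rangle$ that occur in (D2). If there are $p\in U_a$ and
$p'\in U_{a'}$ with $\hat r_m(p)\neq\hat r_{m'}(p')$, shrink $U_a$ and $U_{a'}$ to open
neighbourhoods of these points for which the two images are disjoint. Otherwise both
images equal the same singleton $\{c\}$, and we add $c$ to $C_k$. After all quadruples
have been treated, intersect each $U_a$ with the dense open sets $N_{c,k}$, $c\in C_k$.
No step spoils what the previous steps achieved, so (D1)--(D3) hold.

Put $C:=\bigcup_{k}C_k$. By (D1) and completeness,
$\bigcap_{k}U_{z\upharpoonright k}$ consists of a single point $p_z$, and
$z\mapsto p_z$ is continuous. If $c\in C$, then $p_z\in N_{c,k}$ for all large $k$ by
(D3), which gives (1). To get (2), apply (D2) with any $k\geq\max\{m,m'\}$ such that
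$z{\upharpoonright}k\neq z'{\upharpoonright}k$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Lemma~\ref{lem.strategy}}}]
Given a candidate $\Phi$ on $M$ and a dense $G_\delta$ set $G\subseteq M$, we need a
strategy and points $p_z\in G$ that satisfy (S1)--(S3). Each of the three conditions
comes from its own application of Lemma~\ref{lem.generic}.

First we show that, for every antichain $D$, there is a dense $G_\delta$ set
$G(D)\subseteq M$ such that
\begin{itemize}
\item[(E1)] $\mu^i(V_s)=\nu^i(V_s)$\quad for all $p\in G(D)$, $\mu,\nu\in\Phi(p)$,
  $i<n$, and $s\in D$.
\end{itemize}
Let $H$ be the Hilbert space of square-summable families of vectors of $\R^{n+1}$
indexed by the pairs $\langle i,s\rangle$ with $i<n$ and $s\in D$. For $\mu\in Y$ put
$A\mu:=\langle\mu^i(V_s)\rangle_{i<n,\,s\in D}$. The sets $V_s$, $s\in D$, are pairwise
disjoint, so $A\mu\in H$ and $\|A\mu\|\leq\sum_{i,s}|\mu^i(V_s)|\leq n$. Consider the
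functions $\mu\mapsto(A\mu,h)_H$, where $h$ runs over the finitely supported elements
of $B_H$. They are uniformly bounded, they are continuous by (4) of
Remark~\ref{rem.measure}, and their supremum is $\|A\mu\|$. Let $G(D)$ and $r$ be given
by Lemma~\ref{lem.generic} for this family. If $p\in G(D)$ and $\mu,\nu\in\Phi(p)$, then
$\|A\mu\|=\|A\nu\|=r(p)$, and for each $k$ there is $h\in B_H$ with
$(A\mu+A\nu,h)_H>2r(p)-2^{1-k}$. So $\|A\mu+A\nu\|\geq2r(p)$, and $A\mu=A\nu$ by the
parallelogram law. This proves (E1).

Second, for $i<n$ and positive rationals $\varepsilon$ and $q$, define a function on $Y$
by
\[
\rho^i_{\varepsilon,q}(\mu):=\sup\Big(\{0\}\cup
\big\{\tp(s):s\in T,\ \tp(s)<q,\ |\mu^i|(V_s)>\varepsilon\big\}\Big).
\]
It takes values in $[0,q]$. It is lower semicontinuous, because the sets
$\{\mu:|\mu^i|(V_s)>\varepsilon\}$ are open by (4) of Remark~\ref{rem.measure}. List
these countably many functions as $\langle\rho_m\rangle_{m\in\omega}$. Then
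\begin{itemize}
\item[(E2)] if $\mu\in Y$, $i<n$, $t\in T$, and $\mu^i(\{t\})\neq0$, then
  $\tp(t)=\rho_m(\mu)$ for some $m$.
\end{itemize}
Indeed, take a rational $\varepsilon$ with $0<\varepsilon<|\mu^i|(V_t)$. The set
$\{\tp(s):|\mu^i|(V_s)>\varepsilon\}$ contains $\tp(t)$ and is well-ordered by (2) of
Remark~\ref{rem.measure}. So it misses the interval $(\tp(t),q)$ for some rational
$q>\tp(t)$, and then $\rho^i_{\varepsilon,q}(\mu)=\tp(t)$.

For each $m$, Lemma~\ref{lem.generic} applied to the single function $\rho_m$ gives a
dense $G_\delta$ set $G'_m\subseteq M$ and a continuous function
$\hat r_m\colon G'_m\to\R$ such that
\begin{itemize}
\item[(E3)] $\rho_m(\mu)=\hat r_m(p)$\quad for all $p\in G'_m$ and $\mu\in\Phi(p)$.
\end{itemize}

Third, for each $i<n$ apply Lemma~\ref{lem.generic} to the functions
$\mu\mapsto\mu^i(\varphi)$, $\varphi\in B_E$, whose supremum is $\|\mu^i\|$. We obtain a
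dense $G_\delta$ set $G''_i\subseteq M$ and locally constant maps
$\hat\varphi^i_k\colon G''_i\to B_E$ such that
\begin{itemize}
\item[(E4)] $\mu^i\big(\hat\varphi^i_k(p)\big)>\|\mu^i\|-2^{-k}$\quad for all
  $p\in G''_i$, $\mu\in\Phi(p)$, and $k\in\omega$.
\end{itemize}

Now put
\[
N:=G\cap\bigcap_{q\in\Q}G(D_q)\cap\bigcap_{m\in\omega}G'_m\cap\bigcap_{i<n}G''_i
\qquad\text{and}\qquad N_c:=N\cap G(T_c)\quad\text{for }c\in\R .
\]
By the Baire theorem, $N$ and all $N_c$ are dense $G_\delta$ subsets of $M$. In
particular, $N$ is nonempty and completely metrizable. Apply Lemma~\ref{lem.plays} to
$N$, the functions $\hat r_m{\upharpoonright}N$, and the sets $N_c$. We obtain a
countable set $C$ and points $p_z\in N\subseteq G$. Define
\[
r_m(z):=\hat r_m(p_z),\qquad\varphi^i_k(z):=\hat\varphi^i_k(p_z),\qquad
\sigma:=\big\langle C,\langle r_m\rangle,\langle\varphi^i_k\rangle\big\rangle .
\]
The maps $r_m$ and $\varphi^i_k$ are continuous, and the sets $\res_\sigma(z)$ are
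pairwise disjoint by (2) of Lemma~\ref{lem.plays}. So $\sigma$ is a strategy.

It remains to check (S1)--(S3). Let $z\in\Can$, $\mu,\nu\in\Phi(p_z)$, $i<n$, and
$t\in T$. The point $p_z$ lies in $G(D_q)$ for every $q\in\Q$, and by (1) of
Lemma~\ref{lem.plays} it lies in $G(T_c)$ for every $c\in C$. So (S1) follows from (E1).

Suppose that $\mu^i(\{t\})\neq0$. By (E2) and (E3) we have $\tp(t)=r_m(z)$ for some $m$,
which gives (S2). Finally, put $a:=\mu^i(\{t\})/|\mu^i(\{t\})|$ and
$a_k:=\varphi^i_k(z)(t)$. By (3) of Remark~\ref{rem.measure} and (E4),
\[
|\mu^i(\{t\})|\,(1-a_k\cdot a)\leq\|\mu^i\|-\mu^i\big(\varphi^i_k(z)\big)<2^{-k}.
\]
Since $|a_k|\leq1=|a|$, it follows that $|a_k-a|^2\leq2(1-a_k\cdot a)\to0$. Hence
$a\in L_\sigma(z,t)$, which is (S3).
\end{proof}

\end{document}
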